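# Several Stable Flags and Higher-Dimensional Robinson–Schensted Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\eta$ be a nilpotent transformation of Jordan type $\lambda$. By work of Steinberg and van Leeuwen, two flags chosen generically in components of the variety of $\eta$-stable flags give rise to a Robinson–Schensted growth diagram, formed by the Jordan types on the intersections of their parts. We determine these Jordan types for any number $m$ of flags, together with those on all quotients of one intersection by another. The answer is a minimax formula involving plactic factorisations of the tableaux that label the components. It can be evaluated in polynomial time, and also by a local rule in which set functions replace partitions. The partitions themselves obey an $m$-dimensional form of Fomin's rule for all choices of components if and only if $m\le2$ or $\lambda$ has at most three corners. For $m\geq3$, no local rule of finite range on partitions is valid for all shapes.

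## 0. Introduction

Let $\eta$ be a nilpotent transformation of an $n$-dimensional space $V$, of Jordan type $\lambda$. The variety of $\eta$-stable complete flags has one irreducible component for each standard Young tableau of shape $\lambda$ [Sp]. Steinberg [St] showed that the Robinson–Schensted correspondence computes the relative position of two flags chosen generically in given components. Van Leeuwen [vL] gave a meaning to each step of the algorithm: the Jordan types on the spaces $f_i\cap f'_j$ form Fomin's growth diagram [Fo]. He interpreted Schützenberger's algorithm and column insertion similarly, using the spaces $f_j/f_i$ and $f_i/(f_i\cap f'_j)$.

In this paper the number of flags is arbitrary. Choose $f^1,\dots,f^m$ generically in the components labelled by tableaux $T_1,\dots,T_m$, and put
$$F_{\mathbf i}=f^1_{i_1}\cap\dots\cap f^m_{i_m}.$$
We determine the Jordan type on $F_{\mathbf j}/F_{\mathbf i}$ for all $\mathbf i\le\mathbf j$, for every $\lambda$ and $m$ (Theorem 4.1). The three families of [vL] are special cases. So is the table of dimensions of the $F_{\mathbf i}$, which is the relative position of $m$ flags in the sense of Eriksson and Linusson [EL]. The answer is both a minimum over ways of distributing the rows of $\lambda$ among the flags, and a maximum over sets of columns of $\lambda$.

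The rule for two flags cannot simply be iterated. As observed in [vL, §6], the trace of a generic flag on a hyperplane need not be generic there, and with three flags this affects the outcome. Take $\lambda=(3,2,1)$ and generic stable hyperplanes $H_1,H_2,H_3$ of types $(3,2)$, $(3,2)$, $(3,1,1)$. Both $H_1\cap H_3$ and $H_2\cap H_3$ have type $(3,1)$, so Fomin's rule inside $H_3$ predicts type $(3)$ for the triple intersection. That intersection is $\eta V$, of type $(2,1)$.

We therefore also settle in what form a local rule survives. With suitable set functions as labels, a rule on squares holds without restriction (Theorem 5.2). With partitions as labels, there is a natural rule on cubes, which for $m=2$ is Fomin's. For $m\ge3$ it holds for all tuples of tableaux precisely when $\lambda$ has at most three corners (Theorem 6.2). No other local rule on partitions, of any finite range, works for all shapes (Theorem 7.2). Finally, the dimension of a sum of spaces $F_{\mathbf i}$ can depend on the characteristic, so the tableaux alone do not determine it (Proposition 7.3).

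For two flags, the types on subquotients can also be read from the relative position by the theorem of Gansner and Saks; see [BF]. Steinberg's theorem has been extended to partial flags [Ro], to two flags and a vector [Tr], to double flag varieties of type AIII [FN], and to affine flags of rectangular type [BYY]. An affine version of van Leeuwen's interpretation is conjectured in [HZ]. Arbitrarily many generic flags, which is our case $\eta=0$, are studied in [AB]. We know of no earlier treatment of three or more flags for general $\eta$. The theorems for one and two flags are used as input here.

In §1 we collect facts about stable subspaces, and in §2 we intersect their generic translates. In §3 we interpret factorisations of tableaux, which leads to the minimax formula in §4. The two local rules are proved in §5 and §6, and the counterexamples are given in §7.

Rows, columns and tableau entries are numbered from $1$. For a partition $\kappa$, let $|\kappa|_c$ be the number of squares in its first $c$ columns. Its number of corners is its number of distinct non-zero parts. All tableaux have distinct entries. We write $T[i,j]$ for the shape obtained by rectifying, by jeu de taquin, the part of $T$ with entries in $\{i+1,\dots,j\}$. We refer to [Fu] for Schensted insertion and the plactic product.

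The field $k$ is algebraically closed, of any characteristic. A property holds *generically* on an irreducible variety if it holds on a dense open subset. All our properties are constructible, so it suffices to check them on a dense subset.

## 1. Stable subspaces

We regard $V$ as a module over $\mathcal O=k[[t]]$, with $t$ acting as $\eta$, and put $\mathcal K=k((t))$. "Stable" means $\eta$-stable. The Jordan type on a subquotient $M$ is denoted by $J(M)$. Put $K_c=\ker\eta^c$, so that $\dim (X\cap K_c)=|J(X)|_c$ for stable $X$. The centraliser $Z=Z(V)$ of $\eta$ in $GL(V)$ is open in the algebra $E=\operatorname{End}_{\mathcal O}V$, hence connected.

We recall two facts from [vL, §1]. The type of a stable subspace or of a quotient is contained in $\lambda$. The stable hyperplanes $H$ whose type is $\lambda$ minus a square in column $c$ are those containing $\eta V+K_{c-1}$ but not $K_c$. For such a hyperplane $V=H+K_c$, whence
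$$\eta H+(H\cap K_{c-1})=\eta V+K_{c-1}.\tag{1}$$
Thus several generic steps that remove squares from the same column $c$ are given by generic linear forms on the single space $V/(\eta V+K_{c-1})$.

Fix a decomposition $V=B_1\oplus\dots\oplus B_\ell$ into Jordan blocks, with $\dim B_r=\lambda_r$. Let $D\subset Z$ be the torus acting by a scalar on each block. For $I\subset\{1,\dots,\ell\}$, and for a sequence $\mu$ with $0\le\mu_r\le\lambda_r$, put
$$V_I=\bigoplus_{r\in I}B_r,\qquad V^\mu=\bigoplus_r\,(B_r\cap K_{\mu_r}).$$
Call $\mu$ a *column selection* of $\lambda$ if $\mu$ and $\lambda-\mu$ are both weakly decreasing. Equivalently, $\mu$ is made of some of the columns of $\lambda$. Such a $\mu$ is constant on each class of equal rows of $\lambda$. The spaces $V_I$, and the spaces $V^\mu$ for column selections $\mu$, will be called *standard*.

The next proposition is classical; for (a) see [Kap] or [BGH].

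**Proposition 1.1.**

(a) *The $Z$-stable subspaces are the $V^\mu$ for column selections $\mu$. Every $Z$-orbit in $V$ is dense and open in one of them.*

(b) *If $U$ is standard, and $X$ is stable with $J(X)=J(U)$ and $J(V/X)=J(V/U)$, then $X=zU$ for some $z\in Z$.*

*Proof.* (a) A $Z$-stable subspace is $E$-stable. Being stable under $\eta$ and the block projections, it is some $V^\mu$. For $r<s$, stability under maps $B_s\to B_r$ means $\mu_r\ge\mu_s$, and stability under maps $B_r\to B_s$ means $\lambda_r-\mu_r\ge\lambda_s-\mu_s$. The orbit $Zv$ is open in $Ev$.

(b) If $U=V_I$, then $V\cong X\oplus V/X$. Counting dimensions in
$$0\to\operatorname{Hom}_{\mathcal O}(V/X,X)\to\operatorname{Hom}_{\mathcal O}(V,X)\to\operatorname{Hom}_{\mathcal O}(X,X)$$
shows that the last map is onto. So $X$ is a direct summand, which gives the claim.

If $U=V^\mu$, then $\eta^{\lambda_1-\mu_1}V\subset X\subset K_{\mu_1}$. Hence $X$ is the direct sum of $B_1\cap K_{\mu_1}$ and $X\cap V_{\{2,\dots,\ell\}}$. Induction on $\ell$ gives $X=V^\mu$. ∎

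The *profile* of a stable subspace $X$ is the function $\rho_X(I)=\dim(X\cap V_I)$. It is the analogue for subspaces of the data describing a Mirković–Vilonen polytope [Kam]. It determines the type.

**Proposition 1.2.** *For $0\le j\le\ell$ one has $\sum_{r>j}J(X)_r=\min_{|I|=\ell-j}\rho_X(I)$.*

*Proof.* The quotient $X/(X\cap V_I)$ embeds in $V/V_I$, so it has at most $j$ blocks. Its dimension is therefore at most $J(X)_1+\dots+J(X)_j$. Let $X_0$ be the sum of the $j$ largest blocks in a decomposition of $X$. Since $\dim(X_0\cap K_1)\le j$, some $I$ of size $\ell-j$ has $X_0\cap K_1\cap V_I=0$. Then $X_0\cap V_I=0$, and the bound is attained. ∎

## 2. Intersections of generic translates

Let $X_1,\dots,X_m$ be stable subspaces. For any subspace $W$,
$$\dim\Bigl(W\cap\bigcap_aX_a\Bigr)\ \ge\ \delta(W):=\sum_a\dim(X_a\cap W)-(m-1)\dim W.\tag{2}$$
Equality means that $W\to\bigoplus_aW/(X_a\cap W)$ is onto. We then call the $X_a$ *transverse in $W$*. This property persists when the $X_a$ are enlarged. The *hull* of a subspace is the smallest $Z$-stable subspace containing it.

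The first proposition applies Kleiman's dimension count [Kl] to each orbit in $V$.

**Proposition 2.1.** *For generic $(z_a)\in Z^m$, the spaces $z_aX_a$ are transverse in the hull of $F=\bigcap_az_aX_a$. In particular, $\dim F$ is the maximum of $\delta(W)$ over all $Z$-stable $W$.*

*Proof.* Let $W^\circ$ be an orbit with closure $W$. Translating the $X_a$ does not change $\delta(W)$. For $v\in W^\circ$, the fibres of $z\mapsto z^{-1}v$ have dimension $\dim Z-\dim W$. So the variety
$$\{(z,v)\in Z^m\times W^\circ: z_a^{-1}v\in X_a\text{ for all }a\}$$
has dimension at most $m\dim Z+\delta(W)$. For generic $z$, therefore, $F\cap W^\circ$ is empty or of dimension at most $\delta(W)$.

There are finitely many orbits, so one of them meets $F$ densely. Its closure $W$ is the hull of $F$, and $\dim F\le\delta(W)$. Now use (2). ∎

The second proposition uses the generic scaling familiar from the representation of matroid unions, in its valuated form; compare [DW, Mu].

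**Proposition 2.2.** *For generic $(z_a)\in D^m$,*
$$\dim\bigcap_az_aX_a=\min\sum_a\dim(X_a\cap V_{I_a}),$$
*the minimum being over all decompositions $\{1,\dots,\ell\}=I_1\sqcup\dots\sqcup I_m$, with empty sets allowed.*

*Proof.* For a matrix $M$ over $\mathcal K$ with $p$ columns and rank $p$, let $L(M)$ be the lattice of $x\in\mathcal K^p$ for which $Mx$ has entries in $\mathcal O$. If $L(M)\subset\mathcal O^p$, elementary divisors show that $\dim\mathcal O^p/L(M)$ is the greatest pole order of a maximal minor of $M$.

Map $\mathcal O^\ell$ onto $V$ using generators of the blocks. The preimage of $X_a$ is $L(M_a)$ for some $M_a\in GL_\ell(\mathcal K)$. The codimension of $X_a\cap V_I$ in $V_I$ is then the greatest pole order of a minor of $M_a$ with column set $I$.

The preimage of $\bigcap z_aX_a$ is $L(M)$, where $M$ is obtained by stacking the matrices $M_az_a^{-1}$. The maximal minor using rows $R_a$ of the $a$-th matrix equals
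$$\sum\ \pm\prod_a\Bigl(\det(M_a)_{R_a,I_a}\prod_{r\in I_a}z_{a,r}^{-1}\Bigr),$$
summed over decompositions with $|I_a|=|R_a|$. Different decompositions give different monomials in $z$, so for generic $z$ the leading terms do not cancel. The codimension of $\bigcap z_aX_a$ is thus the maximum of $\sum_a\dim V_{I_a}/(X_a\cap V_{I_a})$. Subtract this from $n$. ∎

## 3. Interpretation of plactic factorisations

For a standard tableau $T$ of shape $\lambda$, let $\mathcal F_T=\mathcal F_T(V)$ be the variety of stable flags with $J(f_i)=T[0,i]$ for all $i$. A tableau with other entries is first renumbered in order. We use the following results, all of which can be found in [vL, §§2, 3, 6].

**Proposition 3.1** (Spaltenstein, van Leeuwen, Steinberg).

(a) *The $\mathcal F_T$ are irreducible of dimension $n(\lambda)=\sum_r(r-1)\lambda_r$. Their closures are the components of the variety of stable flags.*

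(b) *For generic $f\in\mathcal F_T$ one has $J(f_j/f_i)=T[i,j]$ for all $i\le j$.*

(c) *Let the permutation $w$ have insertion tableau $T$ and recording tableau $Q$. A generic pair $(f,g)\in\mathcal F_T\times\mathcal F_Q$ has relative position $w$: for some basis, $f_i=\langle e_1,\dots,e_i\rangle$ and $g_i=\langle e_{w_1},\dots,e_{w_i}\rangle$ for all $i$.*

Each $\mathcal F_T$ is $Z$-stable, and every tuple of flags lies in the closure of its generic translates by $Z^m$ or by $D^m$. So the conclusions of §2 apply to the parts of a generic tuple of flags, and to subspaces formed equivariantly from each flag.

Let $U$ be standard, with $J(U)=\mu$, $J(V/U)=\nu$ and $\dim U=d$. Either $\lambda=\mu+\nu$, or $\lambda$ is the union of the rows of $\mu$ and $\nu$. In both cases the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$ is $1$. By [Fu, §5.1], $T$ has a unique plactic factorisation $T=T'\cdot T''$ with factors of shapes $\mu$ and $\nu$. We write
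$$T|U=T'.$$
Factorisations of this kind underlie the frank words of Lascoux and Schützenberger [LS].

To compute $T|U$, call a standard tableau $Q$ *adapted* to $U$ if its entries greater than $d$ fill $\lambda/\mu$ in the following order: row by row from the top if $U=V^\mu$, and column by column from the left if $U=V_I$. Then $Q[d,n]=\nu$. Indeed, the first filling standardises the Littlewood–Richardson tableau with only entries $r$ in row $r$, and the second case follows by transposition.

If $w$ corresponds to $(T,Q)$, the words $w_1\cdots w_d$ and $w_{d+1}\cdots w_n$ have insertion tableaux of shapes $Q[0,d]=\mu$ and $Q[d,n]=\nu$. The first is therefore $T|U$, which is thus obtained from $T$ by $n-d$ reverse row insertions. By Propositions 3.1(b) and 1.1(b), for generic $g\in\mathcal F_Q$ the part $g_d$ is a $Z$-translate of $U$.

Write $f\cap U$ for the flag in $U$ formed by the distinct spaces $f_i\cap U$.

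**Lemma 3.2.** *Let $U$ be standard, and let $\Omega\subset\mathcal F_{T|U}(U)$ be dense, open and $Z(U)$-stable. For generic $f\in\mathcal F_T$ one has $f\cap U\in\Omega$, and*
$$J\bigl((f_j\cap U)/(f_i\cap U)\bigr)=(T|U)[i,j]\qquad(i\le j).\tag{3}$$

*Proof.* Let $w$ correspond to $(T,Q)$, for the moment with $Q$ arbitrary. The nilpotent transformations stabilising a fixed pair of flags in position $w$ form a vector space $\mathfrak n_w$. It is spanned by the matrix units $e_y\mapsto e_x$ for which $x<y$ and $x$ precedes $y$ in $w$. If $w$ has $l$ inversions, this space has dimension $\binom n2-l$, and the orbit of the pair has dimension $\binom n2+l$. So the corresponding triples $(\xi,f,g)$ form an irreducible variety of dimension $n^2-n$.

The variety $GL(V)\cdot(\{\eta\}\times\mathcal F_T\times\mathcal F_Q)$ is irreducible of the same dimension, since $\dim Z=n+2n(\lambda)$. By Proposition 3.1(c) the two varieties have the same closure. Consequently:

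> $(*)$ An isomorphism-invariant constructible property of triples holds for generic $\xi\in\mathfrak n_w$ if and only if it holds for $(\eta,f,g)$ with $(f,g)$ generic in $\mathcal F_T\times\mathcal F_Q$.

Now take $Q$ adapted to $U$, and put $w'=w_1\cdots w_d$. Restriction to $g_d$ maps $\mathfrak n_w$ onto $\mathfrak n_{w'}$. By $(*)$ for $w'$, for generic $\xi'\in\mathfrak n_{w'}$ the pair $(\xi',f\cap g_d)$ is isomorphic to $(\eta|_U,h)$ for some $h\in\Omega$. By $(*)$ for $w$, the same is true of $(\eta|_{g_d},f\cap g_d)$ for generic $(f,g)$.

Fix a generic $g$, and translate by $Z$ so that $g_d=U$. Since $\Omega$ is $Z(U)$-stable, we get $f\cap U\in\Omega$ for generic $f$. The sequence $f_i\cap U$ jumps at the letters of $w'$, which are the entries of $T|U$. Taking $\Omega$ so small that Proposition 3.1(b) holds on it gives (3). ∎

The following further property of generic flags will be needed in §6.

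**Lemma 3.3.** *For generic $f\in\mathcal F_T$, every $Z$-stable $W$, and all $i,c\ge1$:*

(a) *if $f_i\cap W\subset f_{i-1}$ and $f_i\cap K_c\not\subset f_{i-1}$, then $f_i\cap W\subset\eta f_i+K_{c-1}$;*

(b) *if $f_i\subset f_{i-1}+W$ and $f_i\not\subset f_{i-1}+\eta V$, then $\eta^{-1}f_{i-1}\subset f_{i-1}+W$.*

*The same statements hold for $f\cap U$ in any standard subspace $U$, with $W$ a $Z(U)$-stable subspace.*

*Proof.* Let $i$ lie in column $c'$ of $T$. With $f_i,\dots,f_n$ fixed, the other parts range over an irreducible variety, and $f_{i-1}$ ranges over a dense set of hyperplanes containing $N=\eta f_i+(f_i\cap K_{c'-1})$. A generic such hyperplane contains $f_i\cap W$ only if $N$ does. The second hypothesis of (a) gives $c'\le c$, which proves (a).

Passing to annihilators carries generic flags to generic flags in $V^*$, and turns (a) with $c=1$ into (b). Both statements are $Z$-invariant, so Lemma 3.2 gives the last assertion. ∎

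## 4. Relative positions of several flags

Fix standard tableaux $T_1,\dots,T_m$ of shape $\lambda$. For a tableau $P$, put
$$d_c(P;i,j)=\#\{\text{entries of }P\text{ that are}\le i\}+\bigl|P[i,j]\bigr|_c.$$

**Theorem 4.1.** *For generic $(f^1,\dots,f^m)\in\prod_a\mathcal F_{T_a}$, all $\mathbf i\le\mathbf j$ in $\{0,\dots,n\}^m$, and all $c\ge0$,*
$$
\begin{aligned}
\dim F_{\mathbf i}+\bigl|J(F_{\mathbf j}/F_{\mathbf i})\bigr|_c
&=\min_{I_1\sqcup\dots\sqcup I_m=\{1,\dots,\ell\}}\ \sum_a d_c(T_a|V_{I_a};\,i_a,j_a)\\
&=\max_\mu\ \Bigl(\sum_a d_c(T_a|V^\mu;\,i_a,j_a)-(m-1)|\mu|\Bigr),
\end{aligned}
$$
*where $\mu$ runs over the column selections of $\lambda$.*

The value at $c=0$ is $\dim F_{\mathbf i}$. The successive differences in $c$ are the column lengths of $J(F_{\mathbf j}/F_{\mathbf i})$. In particular, these partitions do not depend on the field.

*Proof.* Put $X_a=f^a_{j_a}\cap\eta^{-c}f^a_{i_a}$. Then $\bigcap_aX_a=F_{\mathbf j}\cap\eta^{-c}F_{\mathbf i}$, whose dimension is the left-hand side.

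For standard $U$, the quotient $(X_a\cap U)/(f^a_{i_a}\cap U)$ is the kernel of $\eta^c$ on $(f^a_{j_a}\cap U)/(f^a_{i_a}\cap U)$. By (3),
$$\dim(X_a\cap U)=d_c(T_a|U;\,i_a,j_a).$$
Since $X_a$ depends $Z$-equivariantly on $f^a$, Propositions 2.2 and 2.1 give the two expressions. ∎

**Corollary 4.2.** *If each $f^a\in\mathcal F_{T_a}$ satisfies (3) for all $U=V_I$, the formulas hold for $(z_1f^1,\dots,z_mf^m)$ with $(z_a)$ generic in $D^m$. In particular, for generic $f\in\mathcal F_T$ and $z\in D$, the relative position of $f$ and $zf$ is the involution corresponding to $(T,T)$.*

*Proof.* The torus preserves each $V_I$, so Proposition 2.2 gives the first formula for these translates. The second formula has the same value. The last statement follows by comparison with Proposition 3.1(c). ∎

**Corollary 4.3.** *Each partition $J(F_{\mathbf j}/F_{\mathbf i})$ can be computed from the tableaux in deterministic time polynomial in $n$ and $m$.*

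*Proof.* The diagrams of column selections form a family of subsets of an $n$-element set, closed under union and intersection. The least member containing the square $(r,c)$ corresponds to $K_c\cap\eta^{\lambda_r-c}V$. The function to be maximised is $\delta$. It is supermodular, since $W\mapsto\dim(X_a\cap W)$ is supermodular and $W\mapsto\dim W$ is modular. It is evaluated in polynomial time by reverse insertion and jeu de taquin. Minimising a submodular function on such a family takes polynomially many evaluations and operations [Sc]. ∎

**Remark.** The dual of a generic flag in $\mathcal F_T$ is generic for the evacuated tableau [vL, §3]. The theorem therefore also gives the types on the sums $\sum_af^a_{i_a}$, and on quotients of one such sum by another.

As an example, take $\lambda=(4,3,2,1)$ and, separating rows by slashes,
$$T_1=1\ 2\ 3\ 8\,/\,4\ 7\ 9\,/\,5\ 10\,/\,6,\qquad T_2=1\ 2\ 3\ 10\,/\,4\ 5\ 6\,/\,7\ 9\,/\,8,$$
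$$T_3=1\ 2\ 3\ 9\,/\,4\ 5\ 10\,/\,6\ 7\,/\,8.$$
Let $\mathbf i=(6,6,7)$. The row sets $\{2,3\},\{1\},\{4\}$ give the factors $5\ 7\ 9/6\ 10$, $\;4\ 8\ 9\ 10$ and $8$, so $\dim F_{\mathbf i}\le2+1+0$. The selection $\mu=(2,1,1,0)$ gives $1\ 2/5/6$, $\;1\ 5/4/8$ and $1\ 2/4/6$, so $\dim F_{\mathbf i}\ge4+3+4-8$. Thus $\dim F_{\mathbf i}=3$.

## 5. A local rule for profiles

**Definition 5.1.** Four functions $(\rho;\rho',\rho'';\sigma)$ on the subsets of $\{1,\dots,\ell\}$ form a *growth square* if, for every $I$:

(i) $\sigma(I)=\rho(I)-2$ when $\rho'(I)=\rho''(I)=\rho(I)-1$ and no $r\in I$ satisfies $\rho'(I\setminus r)=\rho''(I\setminus r)=\rho(I\setminus r)$;

(ii) $\sigma(I)=\min(\rho'(I),\rho''(I))$ in all other cases.

Let $\rho_{\mathbf i}$ be the profile of $F_{\mathbf i}$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the unit vectors.

**Theorem 5.2.** *For generic flags in $\prod_a\mathcal F_{T_a}$ and any $a\ne b$, every arrangement*
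$$(\rho_{\mathbf i};\ \rho_{\mathbf i-\mathbf e_a},\rho_{\mathbf i-\mathbf e_b};\ \rho_{\mathbf i-\mathbf e_a-\mathbf e_b})$$
*is a growth square. If $i_b=n$ for all $b\ne a$, then $\rho_{\mathbf i}(I)$ is the number of entries $\le i_a$ of $T_a|V_I$.*

These conditions determine all the profiles, and by Proposition 1.2 all the types $J(F_{\mathbf i})$.

*Proof.* The boundary values come from (3). Fix $I$, and let $X,X',X''$ be the intersections of $V_I$ with $F_{\mathbf i},F_{\mathbf i-\mathbf e_a},F_{\mathbf i-\mathbf e_b}$. We must find $\dim(X'\cap X'')$. This is immediate unless $X'$ and $X''$ are both hyperplanes in $X$, so assume they are.

Let $\pi_r$ be the projection on $B_r$. The condition on $r$ in (i) says that $\pi_rX'$ and $\pi_rX''$ are both smaller than $\pi_rX$. It remains to show that such an $r$ exists if and only if $X'=X''$.

If it exists, both hyperplanes equal the preimage in $X$ of the unique maximal submodule of $\pi_rX$.

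Conversely, suppose $X'=X''$, and let $W$ be its hull in $V_I$. Since $Z(V_I)\subset Z$, we may apply Proposition 2.1 within $V_I$. The $m$ subspaces whose intersection is $X'\cap X''$ are transverse in $W$, and so are the larger ones defining $X$, $X'$ and $X''$. Flags $a$ and $b$ contribute separate summands to (2), so
$$\dim(X\cap W)+\dim(X'\cap X''\cap W)=\dim(X'\cap W)+\dim(X''\cap W).$$
Hence $X\cap W=X'$, and $X\not\subset W$. As $W$ is the sum of its intersections with the blocks, some $r\in I$ has $\pi_rX\not\subset W$. But $\pi_rX'=\pi_rX''\subset W$. ∎

**Remark.** The proof applies to generic $Z$-translates of any chains of stable subspaces with steps of dimension at most one. Using chains through the spaces $f_j\cap\eta^{-c}f_i$, the same rule computes all the numbers of Theorem 4.1.

## 6. Interpretation of a cubical Robinson–Schensted rule

**Definition 6.1.** Let $p\ge2$. Partitions $\nu\subset\nu^1,\dots,\nu^p\subset\kappa$ form a *configuration of type RS* if the following holds.

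(i) Suppose that all $\nu^a$ equal one partition $\nu'$, that $|\kappa|-|\nu'|=p-1$, and that the first row $r$ in which $\nu'$ and $\kappa$ differ has $r>1$. Then $\nu$ is $\nu'$ with the last square of row $r-1$ removed.

(ii) In all other cases, $\nu=\bigcap_a\nu^a$.

A family $(\lambda^{[\mathbf i]})$ indexed by $\{0,\dots,n\}^m$ is *of type RS* if, whenever $A=\{a:i_a<n\}$ has at least two elements, the partitions
$$\nu=\lambda^{[\mathbf i]},\qquad\nu^a=\lambda^{[\mathbf i+\mathbf e_a]}\ \ (a\in A),\qquad\kappa=\lambda^{[\mathbf i+\sum_{a\in A}\mathbf e_a]}$$
form a configuration of type RS.

Such a family is determined by its values on the $m$ edges through $(n,\dots,n)$, that is, by $m$ tableaux. For $m=2$ the rule is Fomin's, and van Leeuwen's theorem [vL, §6] says that the generic family $J(F_{\mathbf i})$ always obeys it.

**Theorem 6.2.** *Let $m\ge3$. The generic family $J(F_{\mathbf i})$ is of type RS for all tuples $(T_1,\dots,T_m)$ of shape $\lambda$ if and only if $\lambda$ has at most three corners.*

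We prove sufficiency here, and necessity in §7. Discarding the flags outside $A$, we may assume $A=\{1,\dots,m\}$ with $m\ge2$. Put $X_a=f^a_{i_a+1}$ and $X'_a=f^a_{i_a}$, and
$$F=\bigcap_aX_a,\qquad F'=\bigcap_aX'_a,\qquad F^a=X_a\cap\bigcap_{b\ne a}X'_b.$$
These spaces have types $\kappa$, $\nu$ and $\nu^a$.

**Lemma 6.3.** *Let $\lambda$ have at most three corners, let the flags be generic, and let $c\ge1$. Put $G=F\cap K_c$ and $G'=F'\cap K_c$. If $F^a\cap K_c=G'$ and $G\not\subset X'_a$ for every $a$, then $\eta^{c-1}G'\subset\eta^cF$.*

*Proof.* We may assume $\eta^{c-1}G'\ne0$. Let $W=V^\mu$ and $W^+=V^{\mu^+}$ be the hulls of $G'$ and $G$. Both lie in $K_c$, and $\mu_1=\mu_1^+=c$. Apply Proposition 2.1 to the spaces $X'_a\cap K_c$, and to the spaces $X_a\cap K_c$. It shows that the $X'_a$ are transverse in $W$, and that the $X_a$ are transverse in $W^+$.

Replacing one $X'_a$ by $X_a$ does not change the intersection inside $W$, because $F^a\cap K_c=G'$. By transversality,
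$$X_a\cap W\subset X'_a\qquad\text{for all }a.\tag{4}$$
In particular $G\not\subset W$, so $W^+\ne W$. Since $\eta G\subset G'$, we also have $\eta W^+\subset W$. Therefore $\mu^+-\mu$ is the indicator function of a non-empty set $S$ of rows. This set is a union of classes of equal rows of $\lambda$, and it misses the first class. There are at most three classes, so $S$ is an interval $\{s_0,\dots,s\}$.

Put $\mu'=\mu+(1^s)$ and $Y=V^{\mu'}$. The sequence $\lambda-\mu'$ agrees with $\lambda-\mu-1$ up to row $s$, and with $\lambda-\mu^+$ from row $s$ on. So it is weakly decreasing and non-negative, and $Y$ is standard. Moreover
$$\mu'-\mu=(1^s),\qquad\mu'-\mu^+=(1^{s_0-1}),$$
so $W$ and $W^+$ are $Z(Y)$-stable. As $G\subset Y$, the spaces $X'_a\cap Y$ and $X_a\cap Y$ are consecutive parts of $f^a\cap Y$.

Let $x\in G'$. We claim that there are $x_a\in X_a$, all congruent modulo $W^+$, with $\eta^cx_a=\eta^{c-1}x$.

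*Case $s<\ell$.* Then $S$ is the second of three classes, and $Y\cap K_c=W^+$. By (4) and $G\not\subset X'_a$, Lemma 3.3(a) applies in $Y$. It gives $x_a\in X_a\cap Y$ with $x-\eta x_a\in K_{c-1}$. Thus $\eta^cx_a=\eta^{c-1}x$, and $x_a-x_b\in Y\cap K_c=W^+$.

*Case $s=\ell$.* Then $W=\eta Y$, so $x=\eta y$ for some $y\in Y$. From $G\subset W^+$ and $G\not\subset X'_a$ we get $X_a\cap Y\subset(X'_a\cap Y)+W^+$. From (4) we get $X_a\cap Y\not\subset(X'_a\cap Y)+\eta Y$. Lemma 3.3(b) in $Y$ now gives $x_a\in X'_a$ congruent to $y$ modulo $W^+$. Since $W^+\subset K_c$, we have $\eta^cx_a=\eta^{c-1}x$.

This proves the claim. By transversality in $W^+$ there is $u\in W^+$ with $u\equiv x_a-x_1$ modulo $X_a$ for every $a$. Then $x_1+u\in F$, and $\eta^c(x_1+u)=\eta^{c-1}x$. ∎

*Proof of sufficiency in Theorem 6.2.* Choose linear forms $\phi_a$ on $F$ with kernels $F\cap X'_a$. If they are dependent, then $F'=F^a$ for some $a$, and $\nu=\bigcap\nu^a$. If they are independent, each $\nu^a$ has one square more than $\nu$, and again $\nu=\bigcap\nu^a$ unless the $\nu^a$ are all equal. So only one case needs attention: all $\nu^a$ equal $\nu'$, and $|\kappa|-|\nu'|=m-1$.

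Let $r$ be the first row in which $\kappa$ and $\nu'$ differ, and put $j=\kappa_r$. The skew shape $\kappa/\nu'$ lies in the first $j$ columns and meets column $j$. Hence any $m-1$ of the forms are independent on $F\cap K_c$ for $c\ge j$, and dependent on $F\cap K_{j-1}$. The latter fact gives $F'\cap K_{j-1}=F^a\cap K_{j-1}$ for some $a$. So either $\nu=\nu'$, or $\nu$ is $\nu'$ minus a corner in a column $\ge j$. Such a corner lies above row $r$, since $\nu'_r<j$. For $r=1$ we obtain $\nu=\nu'$, as required.

Let $r>1$, and put $c=\kappa_{r-1}\ge j$. It suffices to show that $|\nu|_c<|\nu'|_c$, because $(r-1,c)$ is the only corner of $\nu'$ above row $r$ in the first $c$ columns. If this fails, then $F^a\cap K_c=G'$ for all $a$. Each $\phi_a$ is non-zero on $G$, so Lemma 6.3 gives
$$\eta^{c-1}G'\subset\eta^cF\cap K_1.$$
The dimension on the left is the length of column $c$ of $\nu'$, which is $r-1$. The dimension on the right is the length of column $c+1$ of $\kappa$, which is at most $r-2$. This is a contradiction. ∎

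## 7. Shapes with four corners

Adapted tableaux give flags passing through any prescribed $Z$-stable subspace. Our examples need one other kind of subspace. For a column selection $\alpha$, put $\lambda(\alpha)_r=\lambda_r-\alpha_r+\alpha_{r+1}$, with $\alpha_{\ell+1}=0$. Then $\lambda/\lambda(\alpha)$ is a horizontal strip of size $\alpha_1$, and it determines $\alpha$.

**Lemma 7.1.** *Suppose the $\alpha_1$ largest entries of $T$ fill $\lambda/\lambda(\alpha)$, increasing from left to right. For generic $f\in\mathcal F_T$, the part $f_{n-\alpha_1}$ is the kernel of an $\mathcal O$-linear map $\psi:V\to\mathcal K/\mathcal O$ with $\psi(B_r)=t^{-\alpha_r}\mathcal O/\mathcal O$ for all $r$.*

*Proof.* By Proposition 3.1(b) the quotient by this part is a single Jordan block, so the part is the kernel of some $\psi$. Apply Proposition 1.1(a) to $\operatorname{Hom}_{\mathcal O}(V,\mathcal K/\mathcal O)\cong V^*$. After a generic translation by $Z$, there are generators $b_r$ of the $B_r$ with $\psi(b_r)=t^{-\beta_r}$, for some column selection $\beta$.

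Put $b_{\ell+1}=0$. The vectors $t^{\beta_r-\beta_{r+1}}b_r-b_{r+1}$ lie in $\ker\psi$. They generate it, since the quotient by them is generated by $b_1$ and killed by $t^{\beta_1}$. The $r$-th vector is killed by $t^{\lambda(\beta)_r}$, and $|\lambda(\beta)|=\dim\ker\psi$. So $\ker\psi$ has type $\lambda(\beta)$, whence $\beta=\alpha$. ∎

Now let $\lambda=(4^{p_1},3^{p_2},2^{p_3},1^{p_4})$ with all $p_i\ge1$. We describe a column selection by its values on the four classes of rows, as in $V^{2211}$. Choose tableaux as follows, reading entries from the largest downwards; the remaining entries are arbitrary.

- $T_1$ is adapted to $V^{3211}$. Its next $p_1-1$ entries lie in column 3. These are followed by a *final run* of $p_1+p_2-1$ entries in column 2.
- $T_2$ is as in Lemma 7.1 with $\alpha=3221$. So $n-2,n-1,n$ lie at the feet of columns $1,2,4$, and their removal leaves $p_4$ rows of length 1. A final run of $p_4$ entries in column 1 follows.
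- For $a\ge3$, $T_a$ is adapted to $V^{3221}$, followed by a final run of $p_4$ entries in column 1.

For generic flags, let $E_{\mathbf s}$ be the intersection of the parts reached after $s_a$ steps of the respective final runs. We describe it in terms of
$$N=V^{2211}/\eta V^{2211}=N_1\oplus N_2\oplus N_3\oplus N_4,\qquad\dim N_i=p_i,$$
where the summands come from the four classes of blocks. We use (1) throughout.

Before its final run, flag 1 reaches $V^{2211}+\langle y\rangle$, with $y$ generic in $V^{3211}$. The vector $\eta y$ spans a line $L\subset N_1$. Flag 2 reaches $X=\ker\psi$. On $V^{2211}$ the map $\psi$ has at most simple poles, whereas $\psi(y)$ has a double pole. Thus $E_{\mathbf 0}=V^{2211}\cap\ker\psi$. It is defined by a linear form $\bar\psi$ on $N$ that is non-zero on $N_3$.

Next, $X\cap\eta V=\eta X$. Indeed, if $\psi(\eta v)=0$, we can correct $v$ by an element of a block of size 1 so that $\psi(v)=0$. The forms in the final run of flag 2 are therefore restrictions of generic forms on $V/\eta V=V/V^{3210}$. Those of flag 1 are generic subject to vanishing on $\langle\eta y\rangle+K_1$. Those of the other flags are generic forms on $V^{3221}/V^{2110}$.

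Hence $E_{\mathbf s}$ is the preimage in $V^{2211}$ of the subspace of $N$ defined by
$$
\begin{cases}
\text{the form }\bar\psi,\\
s_1\text{ generic forms on }(N_1/L)\oplus N_2,\\
s_2\text{ generic forms on }N_4,\\
s_3+\dots+s_m\text{ generic forms on }N_2\oplus N_4.
\end{cases}\tag{5}
$$

*Proof of necessity in Theorem 6.2.* It suffices to treat $m=3$, since further indices can be kept equal to $n$.

A shape with at least four corners has four columns of distinct lengths. They form a column selection $\lambda^0$ of the above kind. Tableaux of shape $\lambda^0$ extend to tableaux adapted to $V^{\lambda^0}$. The corresponding generic flags pass through $V^{\lambda^0}$ and are generic below it. So we may assume $\lambda=\lambda^0$.

Consider the cube whose lowest vertex is $\mathbf s=(p_1+p_2-1,\,p_4,\,1)$. The generic forms in (5) span the dual of $(N_1/L)\oplus N_2\oplus N_4$. They still do so when the last form of any one flag is omitted. Thus $\nu^1=\nu^2=\nu^3=\nu$. Omitting the last form of all three flags lowers the rank by two, so $|\kappa|-|\nu|=2$.

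The image of $E_{\mathbf s}$ in $N$ is $(L\oplus N_3)\cap\ker\bar\psi$, which projects onto $L$. So $\eta E_{\mathbf s}\ne0$, and $\nu_1=\kappa_1=2$. Case (i) of Definition 6.1 therefore applies. It demands that $\nu$ be smaller than the $\nu^a$, which is false. ∎

The example in §4 is the smallest instance of this construction. Enlarging it excludes every other local rule on partitions as well.

**Theorem 7.2.** *For every $m\ge3$ and $R\ge1$ there are two $m$-tuples of tableaux, all of one shape, and indices $\mathbf i,\mathbf i'$ with the following property. The first generic family at $\mathbf i+\mathbf u$ equals the second at $\mathbf i'+\mathbf u$ for all non-zero $\mathbf u\in\{0,\dots,R\}^m$, but the two partitions at $\mathbf u=0$ have different sizes.*

*Proof.* Take $p_1=p_3=1$, $p_2=R$ and $p_4=(m-1)R-1\ge R$. Then $\dim N=mR+1$. Let $\mathbf s\in\{0,\dots,R\}^m$, with sum $|\mathbf s|$. The preimage of a subspace of $N$ is killed by $\eta^2$. Its type is therefore determined by the ranks of the defining forms on $N$ and on $N_3\oplus N_4$.

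The first tuple is the one constructed above. Here $L=N_1$, and by (5) the two ranks are
$$1+\min(|\mathbf s|,\,mR-1)\qquad\text{and}\qquad1+\min(|\mathbf s|-s_1,\,p_4).$$

For the second tuple, take all tableaux adapted to $V^{2211}$. Follow this by $R$ entries in column 2 for $T_1$, by $R+1$ entries in column 1 for $T_2$, and by $R$ entries in column 1 for the others. Take $s_2+1$ of these steps in flag 2, and $s_a$ steps in each other flag. We obtain $s_1$ generic forms on $N_1\oplus N_2$, and $1+|\mathbf s|-s_1$ generic forms on $N$. The ranks are
$$1+|\mathbf s|\qquad\text{and}\qquad1+\min(|\mathbf s|-s_1,\,p_4).$$
The two pairs agree except at $\mathbf s=(R,\dots,R)$, where the first ranks differ. ∎

For $\eta=0$, Ardila and Billey [AB] describe combinatorially the linear dependences among the one-dimensional spaces $F_{\mathbf i}$. One might therefore hope to extend Theorem 4.1 to arbitrary sums of spaces $F_{\mathbf i}$. Its formulas give the dimension of a sum of two, since an intersection of such spaces is again one. No formula in the tableaux alone can cover sums of four.

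**Proposition 7.3.** *There are six tableaux of shape $(7,5,3,1)$ for which a sum of four spaces $F_{\mathbf i}$ has generic dimension $9$ in characteristic $2$, and $10$ in every other characteristic.*

*Proof.* Let $Y=V^{(4,3,2,1)}$, with coordinates $x_1,\dots,x_4$ on $Y/\eta Y$ given by the blocks. For $r=1,2,3$, the hyperplane $H_r=\{x_r=0\}$ of $Y$ is $Z$-stable, so it is a part of a generic flag for an adapted tableau.

Apply Lemma 7.1 to the selection obtained from $(3,2,1,0)$ by adding $1$ in rows $r$ and $4$. It gives a generic flag with a part $X_r$ such that $X_r\cap Y=\{x_r=\gamma_rx_4\}$, where $\gamma_r\ne0$.

For each $r$ choose either $H_r$ or $X_r$, taking an even number of the $X_r$, and intersect the three chosen spaces. The four resulting spaces lie between $\eta Y$ and $Y$. Their images in $Y/\eta Y$ are the lines spanned by
$$(0,0,0,1),\quad(0,\gamma_2,\gamma_3,1),\quad(\gamma_1,0,\gamma_3,1),\quad(\gamma_1,\gamma_2,0,1).$$
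These vectors have determinant $\pm2\gamma_1\gamma_2\gamma_3$, and the first three are independent. Since $\dim\eta Y=6$, the statement follows. ∎
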